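# Direct $CP$ violation in $B^{\pm}\to\pi^+\pi^-K^{\pm}$ from $\rho-\omega$ mixing, without a model of the penguin amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $CP$ asymmetry $a$ of the dipion $P$ wave in $B^\pm\to\pi^+\pi^-K^\pm$ is determined across the $\omega$ resonance with the penguin amplitudes left arbitrary. Its extrema are given in closed form. Because the tree operators produce only the $u\bar u$ component of the vector meson, the line shape follows from five measured two-body quantities and one ratio of tree amplitudes. With the baseline LHCb amplitude model, $a$ falls to $0.11\pm0.09$ at the $\omega$ mass and reaches $a_{max}=0.43\pm0.10$ about 6 MeV higher. The two alternative LHCb models give $a_{max}=0.41$ and $0.63$. A sum rule predicts a $CP$ violating phase of $-30^\circ\pm8^\circ$ in $B^\pm\to\omega K^\pm$, where $-22^\circ\pm15^\circ$ is measured. The mixing term has the sign opposite to that previously proposed for removing the mod$(\pi)$ ambiguity in $\gamma$. A different test, which needs no QCD penguin input, disfavours $\gamma+\pi$ by about $2\sigma$.

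PACS numbers: 11.30.Er, 13.25.Hw.

## 1 Introduction

A direct $CP$ asymmetry requires a strong phase, and hadronic $B$ decays rarely offer one that is known. Mixing of $\rho^0$ and $\omega$ is an exception, since its phase is measured in $e^+e^-\to\pi^+\pi^-$ [1, 2, 3]. Leitner, Guo and Thomas [4] applied it to $B\to\pi^+\pi^-K$ in naive factorization, with an effective number of colours $N_c^{eff}$. For the charged mode they found a maximum asymmetry between $-25\%$ and $+49\%$. They also argued that the sign of the strong phase is predictable, so that a measurement would distinguish $\gamma$ from $\gamma+\pi$.

Later calculations used QCD factorization [5] or perturbative QCD (see [6] for a recent example in $B\to3\pi$), and still depend on computed penguin amplitudes. The dispersive analysis of Heuser et al. [7] avoids factorization, but fixes the $\omega$ couplings from the $\rho$ couplings by taking a pure $u\bar u$ source. LHCb has now performed an amplitude analysis [8, 9, 10]. It observes $CP$ violation in $\rho^0K^\pm$ and finds no evidence for $CP$ violation associated with the mixing.

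This paper determines the mixing effect with no assumption about the penguin amplitudes of $\rho^0K$ and $\omega K$. It then replaces the sign argument of [4], which the data contradict. Several ingredients are borrowed:

- The separation into $u\bar u$ and $d\bar d$ production is Lipkin's [1], and equal $\rho$ and $\omega$ tree amplitudes appear in [4].
- The use of a pure penguin resonance as a phase reference comes from [11].
- The use of electroweak penguins in Section 6 adapts Neubert and Rosner [12]. Related Dalitz-plot methods are given in [13].

To my knowledge the bound (10), the reconstruction (12)–(15), the test (25) and their numerical consequences are new.

Section 2 fixes the Hamiltonian. Section 3 derives the asymmetry, its extrema and the sum rule. Inputs are collected in Section 4 and results in Section 5. Section 6 treats the branching ratios and the ambiguity in $\gamma$, and Section 7 summarizes.

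## 2 The effective Hamiltonian

Write $\lambda_p=V_{pb}V_{ps}^*$ and eliminate $\lambda_c$ by unitarity. With the operator basis of [4],

$$
{\cal H}_{eff}=\frac{G_F}{\sqrt2}\Big[\lambda_u\sum_{i=1,2}C_i\,(O_i^u-O_i^c)-\lambda_t\Big(\sum_{i=1,2}C_iO_i^c+\sum_{i\ge3}C_iO_i\Big)\Big]+{\rm H.c.}\tag{1}
$$

The amplitudes for $B^\mp\to VK^\mp$, with $V=\rho^0,\omega$, are therefore

$$
A_V^\mp=T_V\,e^{\mp i\gamma}+P_V ,\qquad \gamma=\arg(-\lambda_t/\lambda_u).\tag{2}
$$

This $\gamma$ differs from the usual angle by about $1^\circ$. The $P_V$ are arbitrary complex numbers, which include charm loops, annihilation and rescattering. Amplitudes are normalized so that $|A|^2$ is a branching ratio in units of $10^{-6}$.

Define $\kappa=T_\omega/T_\rho$. Then

$$
D\equiv A_\omega^\mp-\kappa A_\rho^\mp=P_\omega-\kappa P_\rho\tag{3}
$$

is the same for $B^-$ and $B^+$.

Neither the $\lambda_u$ operators nor the spectator of $B^-$ contain a $d$ quark. They can produce the $d\bar d$ component of $V$ only by violating the Okubo–Zweig–Iizuka (OZI) rule. With $\rho^0,\omega=(u\bar u\mp d\bar d)/\sqrt2$, this gives $\kappa=1$ in the nonet limit, and $D/\sqrt2$ is then the $d\bar d$ amplitude. No such restriction is placed on $P_V$, which contains electroweak and singlet penguins. The formulae of Section 3 hold for any $\kappa\neq0$.

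## 3 $CP$ violation in $B^\pm\to\rho^0(\omega)K^\pm\to\pi^+\pi^-K^\pm$

### 3.1 $\rho-\omega$ mixing

To first order in isospin breaking, the $P$-wave amplitude near the $\omega$ is [3, 4]

$$
M^\mp(s)=\frac{g_\rho}{s_\rho}\Big(A_\rho^\mp+\frac{\tilde\Pi_{\rho\omega}}{s_\omega}A_\omega^\mp\Big),\qquad s_V=s-m_V^2+im_V\Gamma_V .\tag{4}
$$

The prefactor cancels in $a=(|M^-|^2-|M^+|^2)/(|M^-|^2+|M^+|^2)$, so the form of the $\rho$ propagator is irrelevant. Introduce

$$
x=\frac{s-m_\omega^2}{m_\omega\Gamma_\omega},\qquad \epsilon=\frac{\tilde\Pi_{\rho\omega}}{m_\omega\Gamma_\omega},\qquad z^\mp=\frac{A_\omega^\mp}{A_\rho^\mp},\qquad w^\mp=-i-\epsilon z^\mp\equiv u^\mp-iv^\mp .\tag{5}
$$

Then $M^\mp\propto A_\rho^\mp(x-w^\mp)/(x+i)$.

For each $V$, let ${\cal B}_V$ be the $CP$-averaged branching ratio and $a_V$ the rate asymmetry. Put $c_V=\sqrt{1-a_V^2}$ and $\Delta_V=\arg A_V^--\arg A_V^+$. It follows that

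$$
\frac{1+a}{1-a}=\frac{1+a_\rho}{1-a_\rho}\,\mu(x),\qquad \mu(x)=\frac{(x-u^-)^2+(v^-)^2}{(x-u^+)^2+(v^+)^2}.\tag{6}
$$

### 3.2 Extrema of the asymmetry

The numbers $b^\mp=|\epsilon z^\mp|$ are fixed by the rates:

$$
(b^\mp)^2=|\epsilon|^2\,\frac{{\cal B}_\omega(1\pm a_\omega)}{{\cal B}_\rho(1\pm a_\rho)} .
$$

Both are below 1 in the data, so $v^\mp=1+{\rm Im}(\epsilon z^\mp)>0$. The extrema of $a$ are then

$$
a_{max,\,min}=\tanh\Big(Y\pm\frac{\ell}{2}\Big),\qquad Y={\rm artanh}\,a_\rho+\frac12\ln\frac{v^-}{v^+},\qquad \sinh\frac{\ell}{2}=\frac{|w^--w^+|}{2\sqrt{v^-v^+}} .\tag{7}
$$

Here $\ell$ is the hyperbolic distance between the zeros of $M^-$ and $M^+$.

To derive (7), clear the denominator in $\mu(x)=\mu$. The resulting quadratic in $x$ has a real root, counting $x=\infty$, exactly when its discriminant is non-negative:

$$
(v^+)^2\mu^2-\big[(u^--u^+)^2+(v^-)^2+(v^+)^2\big]\mu+(v^-)^2\le0 .\tag{8}
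$$

The square bracket equals $2v^-v^+\cosh\ell$. Hence $\mu$ ranges between $\mu_\pm=(v^-/v^+)e^{\pm\ell}$, and (6) gives (7). The extrema lie at the double roots

$$
x_{max,\,min}=\frac{u^--\mu_\pm u^+}{1-\mu_\pm}.\tag{9}
$$

A lower bound follows from the four rates alone. One has $|w^--w^+|\ge|b^+-b^-|$ and $v^\mp\le1+b^\mp$. Inserting these in (7) gives

$$
\ell\ \ge\ \Big|\ln\frac{1+b^+}{1+b^-}\Big| .\tag{10}
$$

Equality holds for $\epsilon z^\mp=ib^\mp$, so the rates allow no stronger bound. The right side vanishes only for $a_\rho=a_\omega$. Unequal two-body asymmetries therefore force $a$ to vary across the resonance, whatever the phases and whatever $\kappa$.

### 3.3 Determination of the amplitudes

Equation (2) gives

$$
\tau\equiv A_\rho^--A_\rho^+=-2iT_\rho\sin\gamma,\qquad A_\omega^--A_\omega^+=\kappa\tau .\tag{11}
$$

Choose the overall phase so that $\tau>0$, and write

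$$
A_\rho^\mp=h_\rho+ik_\rho\pm\frac\tau2,\qquad A_\omega^\mp=\frac{\kappa}{|\kappa|}\Big(h_\omega+ik_\omega\pm\frac{|\kappa|\tau}{2}\Big),\tag{12}
$$

with $h_V$ and $k_V$ real. For the $\rho$,

$$
|A_\rho^-|^2-|A_\rho^+|^2=2\tau h_\rho,\qquad {\rm Im}(A_\rho^-A_\rho^{+*})=-\tau k_\rho,\qquad |A_\rho^-A_\rho^+|={\cal B}_\rho c_\rho .
$$

Together with the law of cosines, these give

$$
\tau^2=2{\cal B}_\rho(1-c_\rho\cos\Delta_\rho),\qquad h_\rho=\frac{{\cal B}_\rho a_\rho}{\tau},\qquad k_\rho=-\frac{{\cal B}_\rho c_\rho\sin\Delta_\rho}{\tau}.\tag{13}
$$

The $\omega$ amplitudes form a triangle on the known base $|\kappa|\tau$, so their rates suffice:

$$
h_\omega=\frac{{\cal B}_\omega a_\omega}{|\kappa|\tau},\qquad k_\omega=\pm\sqrt{{\cal B}_\omega-h_\omega^2-\tfrac14|\kappa|^2\tau^2}.\tag{14}
$$

Thus $({\cal B}_\rho,a_\rho,\Delta_\rho,{\cal B}_\omega,a_\omega)$ and $\kappa$ fix all four amplitudes up to one sign. Neither $\gamma$ nor any penguin matrix element is needed. The $\omega$ rates can be taken from $\omega\to3\pi$, where they are much better measured than in the dipion channel.

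Applying the law of cosines to both triangles gives the sum rule

$$
{\cal B}_\omega\,(1-c_\omega\cos\Delta_\omega)=|\kappa|^2\,{\cal B}_\rho\,(1-c_\rho\cos\Delta_\rho).\tag{15}
$$

Finally, (3) implies $z^\mp=\kappa+D/A_\rho^\mp$. Hence $z^--z^+=-\tau D/(A_\rho^-A_\rho^+)$, and

$$
\sinh\frac\ell2=\frac{|\epsilon|\,\tau\,|D|}{2{\cal B}_\rho c_\rho\sqrt{v^-v^+}} .\tag{16}
$$

The mixing makes $a$ depend on $s$ only through $D$. A pure $u\bar u$ source, as in [7], has $D=0$ and gives no such dependence.

## 4 Numerical inputs

### 4.1 Two-body observables

For the $\rho$ I use the baseline (isobar) LHCb results [9, 10], and for the $\omega$ the world averages [14]:

$$
\begin{aligned}
&{\cal B}_\rho=4.0\pm0.5, && a_\rho=0.280\pm0.036, && \Delta_\rho=-40^\circ\pm11^\circ,\\
&{\cal B}_\omega=6.5\pm0.4, && a_\omega=-0.02\pm0.04 .
\end{aligned}\tag{17}
$$

Here ${\cal B}_\rho$ is the fit fraction $(7.83\pm0.68)\%$ times the inclusive branching ratio $51.0\pm2.9$ [14]. Its error is slightly enlarged for the reason given in Section 5.2.

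LHCb measures $\Delta_\rho$ relative to $K^*(892)^0\pi^+$. That mode has no tree diagram with a spectator quark, and its $\lambda_u$ term should shift $\Delta_\rho$ by only about $2^\circ$. The phase difference found for $\chi_{c0}K^\pm$, $-0.4^\circ\pm7.6^\circ$ [9], supports this.

### 4.2 Mixing amplitude

The fit of [15] gives $\tilde\Pi_{\rho\omega}=[(-3500\pm300)+i(-300\pm300)]\ {\rm MeV}^2$. With $m_\omega=782.66$ MeV and $\Gamma_\omega=8.68$ MeV,

$$
-\epsilon=(0.517\pm0.044)\,e^{i(4.9\pm5)^\circ}.\tag{18}
$$

### 4.3 Ratio of tree amplitudes

Nonet breaking lowers $\kappa$ slightly. Both $f_\omega/f_\rho$ and $A_0^{B\omega}/A_0^{B\rho}$ are about 0.92 [16]. The tree-dominated decays $B^+\to\omega\pi^+$ and $B^+\to\rho^0\pi^+$ give $\sqrt{6.9/8.76}=0.89$ [14, 17]. I adopt

$$
|\kappa|=0.9\pm0.1,\qquad \arg\kappa=0^\circ\pm10^\circ .\tag{19}
$$

These ranges are estimates of nonet and OZI breaking, not rigorous bounds. They are compared with data in Section 5.2.

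## 5 Results and discussion

All numbers below are hand evaluations of the closed formulae. Errors are obtained by varying one input at a time and adding the shifts in quadrature. Correlations among the LHCb inputs are neglected.

### 5.1 The asymmetry

The rates give $b^-=0.577$ and $b^+=0.784$, so (10) requires $\ell\ge0.12$. This bound is nonzero because $a_\rho-a_\omega=0.30\pm0.05$. The difference is still $3\sigma$ if the additional uncertainty of $0.080$ on $a_\rho$ quoted in [8] is included.

Take $k_\omega>0$, as justified in Section 5.2. Equations (12)–(14) give $\tau=1.455$ and

$$
\begin{aligned}
A_\rho^-&=1.497+1.697\,i, & A_\omega^-&=0.555+2.462\,i, & w^-&=0.480-0.681\,i,\\
A_\rho^+&=0.042+1.697\,i, & A_\omega^+&=-0.754+2.462\,i, & w^+&=0.720-0.689\,i .
\end{aligned}\tag{20}
$$

Hence $D=-0.79+0.94\,i$, with $|D|=1.23\pm0.25$. A pure $u\bar u$ source is therefore inadequate.

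From (7), $Y=0.282$ and $\ell/2=0.174$, which gives

$$
\boxed{\,a_{max}=0.43\pm0.10,\qquad a_{min}=0.11\pm0.09,\qquad a_{max}-a_{min}=0.32\pm0.10\,}\tag{21}
$$

By (9), $x_{min}=-0.07$ and $x_{max}=1.32$, corresponding to $\sqrt s=782$ and 788 MeV. The $\omega$ mass is thus a *minimum* of the asymmetry. These values refer to the $P$ wave before smearing by the mass resolution. Table 1 gives the error budget.

| Input | $a_{max}$ | $a_{min}$ | $a_{max}-a_{min}$ | $\Delta_\omega$ |
|---|---|---|---|---|
| $a_\rho$ | 0.07 | 0.04 | 0.03 | $0.5^\circ$ |
| $\Delta_\rho$ | 0.04 | 0.05 | 0.01 | $6.8^\circ$ |
| ${\cal B}_\rho$ | 0.01 | 0.04 | 0.05 | $1.9^\circ$ |
| ${\cal B}_\omega$ | 0.00 | 0.02 | 0.02 | $0.9^\circ$ |
| $a_\omega$ | 0.04 | 0.01 | 0.05 | $0.1^\circ$ |
| modulus of $\kappa$ | 0.01 | 0.04 | 0.03 | $3.4^\circ$ |
| phase of $\kappa\epsilon$ | 0.05 | 0.00 | 0.05 | – |
| modulus of $\epsilon$ | 0.02 | 0.02 | 0.04 | – |
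| total | 0.10 | 0.09 | 0.10 | $8^\circ$ |

*Table 1: Symmetrized uncertainties.*

LHCb also fits two other $S$-wave models, whose spread is not included in (21):

| Model | ${\cal B}_\rho$ | $a_\rho$ | $\Delta_\rho$ | $a_{max}$ | $a_{min}$ |
|---|---|---|---|---|---|
| K-matrix | 4.14 | 0.271 | $-40.3^\circ$ | 0.41 | 0.11 |
| quasi-model-independent | 3.74 | 0.359 | $-33.6^\circ$ | 0.63 | 0.20 |

*Table 2: Central values for the alternative LHCb models.*

### 5.2 Checks

**The sum rule.** Equations (14) and (15) predict

$$
\Delta_\omega=-30^\circ\pm8^\circ .\tag{22}
$$

LHCb finds $-21.9^\circ\pm12.7^\circ\pm8.4^\circ$ [9], with about twice the uncertainty. The choice $k_\omega<0$ would give $+30^\circ$, which is $3\sigma$ away.

**The $CP$-averaged phase.** Partial fractions turn (4) into a sum of two Breit–Wigner terms, with coefficients $A_\rho-\chi A_\omega$ and $\chi A_\omega$, where

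$$
\chi=\frac{\tilde\Pi_{\rho\omega}}{s_\rho-s_\omega}=0.032\,e^{i101^\circ}.
$$

The amplitudes (20) then give a relative $CP$-averaged phase of $130^\circ\pm14^\circ$. For $k_\omega<0$ it would be about $-60^\circ$. Reading the phases tabulated in [10] as those of separate Breit–Wigner terms, the measured value is $116^\circ\pm10^\circ$.

Adjusting $\arg\kappa$ to match this value would lower $a_{max}$ to 0.37. Using $A_\rho-\chi A_\omega$ in place of $A_\rho$ changes ${\cal B}_\rho$ by 5%, $a_\rho$ by 0.002 and $\Delta_\rho$ by $1^\circ$. These shifts are covered by the errors in (17).

**The size of the tree amplitude.** U-spin and tree dominance of $B^+\to\rho^0\pi^+$ give

$$
\tau\simeq2|\sin\gamma|\,\Big|\frac{V_{us}}{V_{ud}}\Big|\,\frac{f_K}{f_\pi}\sqrt{8.76}=1.47
$$

for $\gamma=65^\circ$. Equation (13) gives $1.45\pm0.34$.

### 5.3 Sign of the mixing term

Equation (11) implies

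$$
{\rm Re}\,\frac{D}{T_\rho}=\frac{2\sin\gamma}{\tau}\,{\rm Im}\,D .\tag{23}
$$

Since $|k_\omega|=2.46$ well exceeds $|\kappa k_\rho|=1.53$, ${\rm Im}\,D$ has the sign of $k_\rho$, and hence of $-\Delta_\rho$. LHCb finds $\Delta_\rho<0$ at no less than $3.6\sigma$ [9]. The data therefore require $\sin\gamma\,{\rm Re}(D/T_\rho)>0$. For $\gamma=65^\circ$ one finds $D/T_\rho\simeq1.5\,e^{i40^\circ}$.

In the model of [4], $T_\rho$ is positive over the allowed range of $N_c^{eff}$, and $D$ is a positive multiple of

$$
2(C_3'+C_5')-C_7'-C_9'+\frac{2(C_4'+C_6')-C_8'-C_{10}'}{N_c^{eff}} .
$$

With the effective coefficients tabulated there for $q^2/m_b^2=0.3$, the real part is $0.0937-0.2519/N_c^{eff}$. It vanishes at $N_c^{eff}=2.69$, exactly where [4] finds that the strong phase changes sign. The sign rule of [4] is thus the statement ${\rm Re}(D/T_\rho)<0$, and it rests on a cancellation among penguin coefficients. Combined with the data it would give $\sin\gamma<0$, contrary to the global CKM fit.

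### 5.4 The asymmetry averaged over the $\rho$

The model-independent $P$-wave asymmetry in the $\rho$ region is $0.150\pm0.022$ [18]. Reference [9] attributes its difference from $a_\rho$ to dilution by the mixing. This can now be quantified.

Average over $|s-m_\rho^2|\le m_\rho\Gamma_\rho$ with weight $|s_\rho|^{-2}$ and constant width. An elementary integration gives

$$
W=\Big\langle\frac1{x+i}\Big\rangle=\frac{2g}{\pi(1+\zeta^2)}\Big[\ln\frac{1-\zeta}{-1-\zeta}-\frac{\pi\zeta}{2}\Big]=-0.012-0.109\,i ,
$$

where $g=m_\omega\Gamma_\omega/(m_\rho\Gamma_\rho)=0.0588$ and $\zeta=(m_\omega^2-m_\rho^2)/(m_\rho\Gamma_\rho)-ig=0.0997-0.0588\,i$.

The mixing multiplies the two rates by $1+2{\rm Re}(\epsilon z^\mp W)-(b^\mp)^2\,{\rm Im}\,W$. This is 0.978 for $B^-$ and 1.017 for $B^+$, so the asymmetry falls only from 0.28 to 0.26. Within (4), most of the difference must have another origin.

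### 5.5 The neutral mode

Section 3 also applies to $\bar B^0\to\pi^+\pi^-\bar K^0$. There $a_V=-C_V$, and $\Delta_V$ follows from the mixing-induced asymmetry through $S_V=c_V\sin(2\beta-\Delta_V)$. Equation (15) becomes a relation between the time-dependent asymmetries of $\rho^0K_S$ and $\omega K_S$. The ratio $\kappa$ is less secure here, because the tree is colour suppressed and up-quark loops can produce $d\bar d$.

The spectator is now a $d$ quark, so the dominant penguin gives $P_\omega\simeq-P_\rho$ while $T_\omega\simeq T_\rho$ (compare [19]). This relative sign is absent from the neutral amplitudes of [4], so the neutral range quoted there does not follow. Present data are compatible with $\tau=0$ in this mode, and I obtain no useful value of $a_{max}$ for it.

## 6 Branching ratios and the mod$(\pi)$ ambiguity

### 6.1 Formalism

The amplitudes (2) are unchanged by $(\gamma,T_V)\to(\gamma+\pi,-T_V)$. No line-shape measurement can therefore remove the ambiguity without one hadronic sign (see [20]). Section 5.3 shows that the sign of $D/T_\rho$ is a poor choice. The electroweak penguin supplies a safer one.

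Isospin gives

$$
A_\rho^--\frac{1}{\sqrt2}A(B^-\to\rho^-\bar K^0)=T_{3/2}\,(e^{-i\gamma}-q),\tag{24}
$$

with the sign of the $\rho^-$ state chosen so that the QCD penguins cancel. The final state on the right has $I=3/2$, and $-qT_{3/2}$ is its electroweak penguin. As in [12], I neglect the $\lambda_u$ term of $\rho^-\bar K^0$, so that $T_{3/2}=T_\rho$.

By (11), $T_\rho=i\tau/(2\sin\gamma)$. Hence

$$
\frac{A(B^-\to\rho^-\bar K^0)}{\sqrt2}=h_\rho+ik_\rho+\frac{i\tau y}{2},\qquad y=\frac{q-\cos\gamma}{\sin\gamma}.
$$

The squared modulus of this expression is

$$
{\cal B}_\rho+\frac{\tau^2}{4}\big(|y|^2-1\big)+\tau\,(k_\rho\,{\rm Re}\,y-h_\rho\,{\rm Im}\,y).
$$

Inserting (13) gives

$$
R\equiv\frac{{\rm BR}(B^+\to\rho^+K^0)}{2\,{\rm BR}(B^+\to\rho^0K^+)}=1-c_\rho\sin\Delta_\rho\,{\rm Re}\,y-a_\rho\,{\rm Im}\,y+\tfrac12\big(|y|^2-1\big)\big(1-c_\rho\cos\Delta_\rho\big).\tag{25}
$$

The QCD penguin, its strong phase and the size of the tree have all been eliminated. Under $\gamma\to\gamma+\pi$, $y$ changes by $-2q/\sin\gamma$, so $R$ distinguishes the two solutions.

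The only hadronic input is $q$. Neglect $C_7$ and $C_8$, and use $C_9/C_2\simeq C_{10}/C_1$. The tree is colour allowed for $K$ emission and the electroweak penguin for $\rho$ emission, so factorization gives

$$
q\simeq q_0\,\frac{r+\xi}{1+r\xi},\qquad q_0=-\frac32\Big|\frac{\lambda_t}{\lambda_u}\Big|\frac{C_9+C_{10}}{C_1+C_2}\simeq0.7,\qquad r=\frac{f_\rho F_1^{BK}}{f_KA_0^{B\rho}}\simeq1.3 .\tag{26}
$$

Here $\xi$ is the ratio of colour-suppressed to colour-allowed amplitudes. For $0\le\xi\le0.5$, $q$ varies only between about 0.75 and 0.9. Its sign is that of a ratio of two colour-allowed amplitudes and involves no cancellation. I take $q=0.8\pm0.2$, with an imaginary part of up to $0.2$.

### 6.2 Numerical results

Tree-level decays give $\gamma\simeq65^\circ\pm3^\circ$ modulo $180^\circ$ [14, 17]. The two solutions correspond to $y=0.42$ and $y=-1.35$.

I allow $\pm0.3$ on each of ${\rm Re}\,y$ and ${\rm Im}\,y$. This covers the errors of $q$ and $\gamma$, and a neglected $\lambda_u$ term of up to $0.1\,T_\rho$. Equation (25) then gives

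$$
R(65^\circ)=1.15\pm0.23,\qquad R(245^\circ)=0.28^{+0.21}_{-0.15}.\tag{27}
$$

The average ${\rm BR}(B^+\to\rho^+K^0)=(7.3^{+1.0}_{-1.2})\times10^{-6}$ [14], which predates the Belle II analysis [21], gives $R=0.91\pm0.19$. The solution with $\sin\gamma>0$ agrees within $1\sigma$, and the other is disfavoured by $2.2\sigma$. This is a preference and not yet an exclusion. It is limited mainly by the measurements of $\Delta_\rho$ and of the two branching ratios.

## 7 Summary and discussion

The asymmetry near the $\omega$ in $B^\pm\to\pi^+\pi^-K^\pm$ has been expressed in closed form through two-body observables, with arbitrary penguin amplitudes. The range $-25\%$ to $+49\%$ of [4] is replaced by $a_{max}=(43\pm10)\%$ for the baseline LHCb model, with a dip to $(11\pm9)\%$ at the $\omega$ mass. The choice of $S$-wave model can raise $a_{max}$ to about $63\%$.

The variation across the resonance is caused by a $d\bar d$ amplitude, which is absent from the source used in [7]. It is compatible with the LHCb fit, in which the $\omega$ rate asymmetry is small. Indeed, (10) shows that a small $a_\omega$ together with a large $a_\rho$ makes the variation unavoidable.

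The results depend on different assumptions:

- Equations (7) and (10) need only the amplitude (4).
- The values (21) and (22) also need the estimate (19) of $\kappa$ and the $K^{*0}\pi^+$ phase reference.
- The test (27) is independent of $\kappa$. It needs the phase reference, the estimate of $q$, and a small $\lambda_u$ term in $\rho^-\bar K^0$.

Two points remain open. The neutral mode has no numerical prediction, and $\gamma+\pi$ is disfavoured only at the $2\sigma$ level. The LHCb inputs come from $3\ {\rm fb}^{-1}$ of data, so the larger samples already recorded can sharpen the second point and test (15) and (21) directly.
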